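\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\ent}{ent}

\begin{document}

\title[Deformative magnetic rigidity]{A Short Proof of Deformative Magnetic Marked Length Spectrum Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marshall Reber proved that a deformation of negatively curved magnetic systems on a closed surface is trivial if it preserves the area and the lengths of the closed orbits. We give a short proof which assumes only classical results. A pressure estimate replaces the smooth rigidity theorem of Gogolev and Rodriguez Hertz, and a sum of squares replaces Ainsworth's tensor tomography theorem. The metric and the magnetic intensity are then recovered together from one transport equation.
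\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Motivation and Main Results}
Throughout, $M$ is a closed, connected, oriented surface. A \emph{magnetic system} on $M$ consists of a Riemannian metric $g$ and a function $\kappa\in C^\infty(M,\R)$. Its \emph{magnetic flow} is the flow on the unit tangent bundle whose orbits are the velocity curves of the unit speed solutions of
\begin{equation}\label{eqn:mag}
\frac{D\dot\gamma}{dt}=\kappa(\gamma)\,i\dot\gamma,
\end{equation}
where $i$ is the positive quarter turn. Writing $K$ for the Gaussian curvature, its \emph{magnetic curvature} at a unit vector $v\in T_xM$ is
\[\K(x,v)\coloneqq K(x)-d_x\kappa(iv)+\kappa(x)^2.\]
We give a new proof of the following theorem of Marshall Reber.

\begin{thm}[{\cite[Theorem 1.1]{MR}}]\label{thm:main}
Let $(g_s,\kappa_s)$, $s\in(-\epsilon,\epsilon)$, be a smooth family of magnetic systems on $M$, each of negative magnetic curvature. Assume that neither $\Area(g_s)$ nor the length of any closed orbit depends on $s$. Then there is a smooth family of diffeomorphisms $f_s:M\to M$, $s\in(-\epsilon,\epsilon)$, with $f_s^*g_s=g_0$ and $f_s^*\kappa_s=\kappa_0$.
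\end{thm}

\begin{rem}
The flows in the theorem are Anosov by \cite{W}, so every closed orbit continues to a smooth family $\gamma_s$ of closed orbits. The hypothesis says that the $g_s$-length of $\gamma_s$, which is its period, is constant. Nothing is assumed about its action.
\end{rem}

For $\kappa_s=0$ this is the theorem of Guillemin and Kazhdan \cite{GK}, the deformative case for surfaces of the marked length spectrum conjecture \cite{BK}. The proof in \cite{MR} relies on four substantial results: the smooth rigidity theorem \cite{GRH} and the abelian Livshits theorem \cite{GRH0} of Gogolev and Rodriguez Hertz, and the injectivity theorems for the magnetic ray transform of Ainsworth \cite{A} and of Dairbekov and Paternain \cite{DP}. Assenza, de Simoi, Marshall Reber and Terek \cite{ADMT} have since proved a global version for Anosov systems with cohomologous magnetic forms, also starting from \cite{GRH}. Rigidity with actions in place of lengths is studied in \cite{DP,BMR}.

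We use none of those four results. Instead, we prove two lemmas directly. Their statements are special cases of \cite{GRH} and \cite{A}; it is the proofs that, as far as we know, are new.

The first lemma says that a conjugacy between the flows is smooth. The proof in \cite{GRH} goes through normal forms, asymptotics of periods, the Foulon--Hasselblatt theorem and a positive proportion Livshits theorem. We go back to the idea of Feldman and Ornstein \cite{FO} that a conjugacy preserves the temporal distance function. For contact flows, they use that this function is $C^1$. Here it is H\"older of every exponent below one, and a pressure estimate shows that this is enough to match the Lyapunov exponents. As in \cite{GRH}, smoothness then follows from \cite{LM}.

The second lemma bounds the degree of a solution of the transport equation. Ainsworth, who needs only the Anosov property, deduces this from surjectivity results for the adjoint of the ray transform. We sum the energy identity of \cite{GK} with weights $k^3-k$ and complete a square. Weighted sums of this identity appear in \cite{PS} for geodesic flows and in \cite{AR} for Gaussian thermostats. The closest magnetic result is Beaufort's \cite{B}, whose curvature condition for $2$-tensors (as stated in \cite{BMR}) becomes $\K+\kappa^2/2<0$ on a surface. Our weights require only $\K<0$.

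\subsection*{Organization}
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and states the classical results that we use.
\item Section \ref{sec:outline} states three lemmas and deduces Theorem \ref{thm:main} from them.
\item Section \ref{sec:proof} proves the lemmas.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection*{Geometry of $SM$}
We identify the unit tangent bundle of every metric with the bundle $\pi:SM\to M$ of oriented directions. A metric $g$ determines the geodesic, horizontal and vertical vector fields $X,X^\perp,V$ on $SM$, and the dual coframe $\alpha,\beta,\psi$. At a unit vector $v$ we have $\alpha=g(v,d\pi(\cdot))$. If $\Omega(v,w)\coloneqq g(iv,w)$ is the area form, then $\pi^*\Omega=\alpha\wedge\beta$ and
\begin{equation}\label{eqn:cartan}
\begin{gathered}
{}[V,X]=X^\perp,\qquad [V,X^\perp]=-X,\qquad [X,X^\perp]=KV,\\
d\alpha=\psi\wedge\beta,\qquad d\psi=-\pi^*(K\Omega).
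\end{gathered}
\end{equation}
The three vector fields preserve the volume form $\Sigma\coloneqq\alpha\wedge\beta\wedge\psi=-\alpha\wedge d\alpha$, whose total mass is $2\pi\Area(g)$.

\subsection*{Magnetic Flows}
Put $\sigma\coloneqq\kappa\Omega$. The magnetic flow is generated by $F=X+\kappa V$, and
\[\omega\coloneqq\iota_F\Sigma=-d\alpha+\pi^*\sigma.\]
This form is closed, so the flow preserves $\Sigma$. Maximizing over $v$, we see that $\K<0$ is equivalent to
\begin{equation}\label{eqn:curv}
K+|d\kappa|+\kappa^2<0\quad\text{on }M.
\end{equation}
In that case $K<0$, so $\chi(M)<0$. The Gysin sequence then shows that $\pi^*:H^1(M,\R)\to H^1(SM,\R)$ is onto.

\subsection*{Anosov Flows}
Let $\phi^t$ be a smooth volume preserving Anosov flow, with generator $F$, on a closed connected Riemannian $3$-manifold $N$. Such a flow is transitive. Stable and unstable leaves are the strong ones unless we say otherwise. An \emph{unstable arc} is a compact arc $I$ in an unstable leaf, and $|I|$ is its length. The expansion rate
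\[J(x)\coloneqq\frac{d}{dt}\Big|_{t=0}\log\|d_x\phi^t|_{E^u}\|\]
is H\"older. This gives the usual distortion bound: there is a constant $C$ such that
\begin{equation}\label{eqn:distortion}
|I|\le C\exp\Big(-\int_0^TJ(\phi^tx)\,dt\Big)\quad\text{whenever }x\in I,\ T\ge0,\ |\phi^T(I)|\le1.
\end{equation}
We also use the following classical results.

\begin{enumerate}[(A)]
\item \emph{Structural stability} \cite[Section 18.2 and Theorem 19.2.9]{KH}. If a smooth flow is $C^1$ close to $\phi^t$ and continuation of closed orbits preserves their periods, then the two flows are conjugate by a H\"older homeomorphism which is homotopic to the identity and takes each closed orbit to its continuation.

\item \emph{Smooth Livshits theorem} \cite{LMM}. A smooth function with zero integral over every closed orbit equals $Fu$ for a smooth function $u$.

\item \emph{H\"older holonomy} \cite[Theorem A]{PSW}. Let $0<\rho<1$. The local stable holonomies of a $C^2$ partially hyperbolic diffeomorphism $f$ are $\rho$-H\"older if $\|df|_{E^s}\|\,\|df|_{E^u}\|^\rho<\|(df|_{E^c})^{-1}\|^{-1}$ at every point. For $f=\phi^T$, the right side is bounded below uniformly in $T$, and $\|df|_{E^s}\|\,\|df|_{E^u}\|$ is bounded above because volume is preserved. Taking $T$ large, we find that the stable holonomies of $\phi^t$ are $\rho$-H\"older for \emph{every} $\rho<1$.

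\item \emph{Pressure} \cite{BR}, \cite[Chapters 4 and 7]{FH}. For $\Phi\in C^0(N)$, let $P(\Phi)$ be the supremum of $\ent(\nu)+\int\Phi\,d\nu$ over invariant probability measures $\nu$, where $\ent$ denotes entropy. If $\delta>0$ and the sets $E_T$ are $(T,\delta)$-separated, then
\[P(\Phi)\ge\limsup_{T\to\infty}\frac1T\log\sum_{x\in E_T}\exp\int_0^T\Phi(\phi^tx)\,dt.\]
For H\"older $\Phi$ the supremum is attained at a unique measure, the \emph{equilibrium state}. Two H\"older functions with the same pressure and the same equilibrium state have the same integral over each closed orbit. Finally, $P(-J)=0$, and the equilibrium state of $-J$ is the normalized invariant volume.

\item \emph{Periodic data} \cite{LM}. A conjugacy between smooth transitive Anosov flows in dimension three is a smooth diffeomorphism if corresponding closed orbits have the same Lyapunov exponents.
\end{enumerate}

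\subsection*{Fourier Analysis on $SM$}
For complex valued functions we use the real inner product $\langle u,w\rangle\coloneqq\operatorname{Re}\int u\overline w\,\Sigma$ and its norm. A smooth function has an expansion $u=\sum_{k\in\Z}u_k$ with $Vu_k=iku_k$, and $\|u_k\|$ decays faster than any power of $|k|$. As in \cite{GK}, put $\eta^\pm\coloneqq\frac12(X\mp iX^\perp)$. The adjoint of $\eta^+$ is $-\eta^-$, and Equation \eqref{eqn:cartan} gives $[V,\eta^\pm]=\pm i\eta^\pm$ and $[\eta^+,\eta^-]=\frac i2KV$. Consequently
\begin{gather}
(Fu)_k=\eta^+u_{k-1}+\eta^-u_{k+1}+ik\kappa u_k,\label{eqn:modes}\\
\|\eta^+u_k\|^2-\|\eta^-u_k\|^2=\langle[\eta^+,\eta^-]u_k,u_k\rangle=-\frac k2\int K|u_k|^2\,\Sigma.\label{eqn:GK}
\end{gather}

\section{Outline of the Proof of Theorem \ref{thm:main}}\label{sec:outline}

Objects belonging to $(g_s,\kappa_s)$ carry the subscript $s$, and a dot over a tensor denotes $d/ds$. The first lemma applies to the conjugacies provided by (A).

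\begin{lem}\label{lem:conj}
Let $\phi^t$ and $\tilde\phi^t$ be smooth Anosov flows on a closed connected $3$-manifold $N$, preserving volume forms $\Sigma$ and $\tilde\Sigma$. Suppose that $\iota_F\Sigma$ is exact, where $F$ generates $\phi^t$. Then every H\"older homeomorphism $h$ with $h\circ\phi^t=\tilde\phi^t\circ h$ is a smooth diffeomorphism, and it carries the normalized volume of $\Sigma$ to that of $\tilde\Sigma$.
\end{lem}

Together with the area assumption, this controls the actions of the closed orbits. Differentiating the actions gives a transport equation.

\begin{lem}\label{lem:transport}
Under the hypotheses of Theorem \ref{thm:main}, for each $s$ there are $u\in C^\infty(SM,\R)$ and a $1$-form $\lambda$ on $M$ such that $d\lambda=\dot\sigma_s$ and, for all $g_s$-unit vectors $v$,
\begin{equation}\label{eqn:transport}
(F_su)(x,v)=-\tfrac12\dot g_s(v,v)+\lambda(v).
\end{equation}
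\end{lem}

The last lemma determines the form of the solution.

\begin{lem}\label{lem:degree}
Let $(g,\kappa)$ satisfy $\K<0$, and let $u\in C^\infty(SM,\R)$. If $(Fu)_k=0$ for all $k\ge3$, then $u_k=0$ for all $|k|\ge2$.
\end{lem}

We now deduce the theorem. Fix $s$. The right side of Equation \eqref{eqn:transport} is a polynomial of degree at most two in $v$, so Lemma \ref{lem:degree} gives
\[u(x,v)=u_0(x)+g_s(Z_s(x),v)\]
for a smooth vector field $Z_s$ on $M$. Differentiating along a solution of Equation \eqref{eqn:mag}, we get
\[(F_su)(x,v)=\tfrac12(\cL_{Z_s}g_s)(v,v)+du_0(v)-\sigma_s(Z_s,v).\]
Compare this with Equation \eqref{eqn:transport}. The parts even in $v$ give $\cL_{Z_s}g_s=-\dot g_s$, and the odd parts give $du_0-\iota_{Z_s}\sigma_s=\lambda$. Applying $d$ to the latter, we have
\begin{equation}\label{eqn:lie}
\dot g_s+\cL_{Z_s}g_s=0,\qquad\dot\sigma_s+\cL_{Z_s}\sigma_s=0.
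\end{equation}

The first equation forces $Z_s$ to be smooth in $s$. Indeed, the operator $D_s:Z\mapsto\cL_Zg_s$ has injective symbol, and it has no kernel because a closed surface with $K<0$ has no nonzero Killing fields. Hence $D_s^*D_s$ is a smooth family of isomorphisms $H^{m+2}\to H^m$ of Sobolev spaces for every $m$, and $Z_s=-(D_s^*D_s)^{-1}D_s^*\dot g_s$ is smooth in $(s,x)$.

Define $f_s$ on the whole interval $(-\epsilon,\epsilon)$ by $f_0=\mathrm{Id}$ and $\frac d{ds}f_s=Z_s\circ f_s$. By Equation \eqref{eqn:lie}, $f_s^*g_s=g_0$ and $f_s^*\sigma_s=\sigma_0$. Since $f_s$ preserves orientation, $f_s^*\Omega_s=\Omega_0$, and therefore $f_s^*\kappa_s=\kappa_0$. Only the three lemmas remain to be proved.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the conjugacies. The first step below is a form of Plante's observation \cite{Pl} that jointly integrable stable and unstable foliations give rise to a closed $1$-form.

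\begin{proof}[Proof of Lemma \ref{lem:conj}]
Let $x\in N$. Each point $p$ in a small open neighborhood $U_x$ of $x$ lies on the local stable leaf of exactly one point $\phi^t(y)$ with $y\in W^u_{\mathrm{loc}}(x)$ and $t$ small. Define the temporal function by $\Delta_x(p)\coloneqq t$. It is continuous, it is locally constant along stable leaves, and $\Delta_x(\phi^tp)=\Delta_x(p)+t$ for small $t$. Since $(y,t)$ are smooth coordinates on the local weak unstable leaf of $x$, (C) shows that $\Delta_x$ is $\rho$-H\"older on each unstable arc in $U_x$, for every $\rho<1$. The same holds for the temporal functions $\tilde\Delta$ of $\tilde\phi^t$. The conjugacy preserves time, stable leaves and unstable leaves, so after shrinking $U_x$ we have
\begin{equation}\label{eqn:match}
\Delta_x=\tilde\Delta_{h(x)}\circ h\quad\text{on }U_x.
\end{equation}

\emph{Step 1: some $\Delta_x$ is nonconstant on some unstable arc in $U_x$.}
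Suppose not. Then each difference $\Delta_x-\Delta_{x'}$ is locally constant along orbits, stable leaves and unstable leaves, so it is locally constant on $U_x\cap U_{x'}$. Take a finite smooth partition of unity $\{\chi_j\}$ with $\chi_j$ supported in $U_{z_j}$, and put $\zeta\coloneqq\sum_j\Delta_{z_j}\,d\chi_j$. On any $U_x$ we have $\zeta=\sum_j(\Delta_{z_j}-\Delta_x)\,d\chi_j$, so $\zeta$ is smooth and closed. Using that $\iota_F\Sigma$ is exact, and then integrating by parts along the flow, we reach the contradiction
\[0=\int\zeta\wedge\iota_F\Sigma=\sum_j\int\Delta_{z_j}(F\chi_j)\,\Sigma=-\sum_j\int\chi_j\,\Sigma=-\int\Sigma.\]

\emph{Step 2: the function $\bar J\coloneqq\frac12(J+\tilde J\circ h)$ satisfies $P(-\bar J)\ge0$.}
Here $\tilde J$ is the expansion rate of $\tilde\phi^t$. Choose $\delta\in(0,\frac12)$ so small that the endpoints of an unstable arc of length $\delta$ are more than $\delta/2$ apart, and that $h$ takes unstable arcs of length at most $2\delta$ to unstable arcs of length at most $1$. By Step 1, there is an unstable arc $I\subset U_x$ with $|I|<\delta$ such that the values of $\Delta_x$ at its endpoints differ by some $a>0$.

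For large $T$, divide $I$ into consecutive arcs $I_1,\dots,I_n$ with $\delta\le|\phi^T(I_j)|\le2\delta$, and let $x_j$ be the initial point of $I_j$. Under the flow, the arc between any two of the $x_j$ has length exactly $\delta$ at some time in $[0,T]$. Thus the $x_j$ are $(T,\delta/2)$-separated.

Fix $\rho\in(0,1)$; the constants below do not depend on $T$. By Equation \eqref{eqn:match}, the oscillation of $\Delta_x$ on $I_j$ is at most $C|I_j|^\rho$ and also at most $C|h(I_j)|^\rho$. Take the geometric mean of the two bounds, sum over $j$, and apply \eqref{eqn:distortion} to both flows:
\[a\le C\sum_j\big(|I_j|\,|h(I_j)|\big)^{\rho/2}\le C'\sum_j\exp\Big(-\rho\int_0^T\bar J(\phi^tx_j)\,dt\Big).\]
By (D), $P(-\rho\bar J)\ge0$. Pressure is Lipschitz for the supremum norm, so we may let $\rho\to1$.

\emph{Step 3: conclusion.}
Let $\nu$ be the equilibrium state of $-\bar J$. Since $h$ preserves entropy,
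\[0\le2P(-\bar J)=\Big(\ent(\nu)-\int J\,d\nu\Big)+\Big(\ent(h_*\nu)-\int\tilde J\,d(h_*\nu)\Big).\]
By (D), both terms are nonpositive, so both vanish, and $\nu$ and $h_*\nu$ are the two normalized volumes. Moreover, $-J$ and $-\tilde J\circ h$ both have pressure zero and equilibrium state $\nu$, so they have the same integrals over closed orbits. Corresponding closed orbits therefore have the same unstable exponent. Their stable exponents agree too, since both flows preserve volume. By (E), $h$ is a smooth diffeomorphism.
\end{proof}

Next we derive the transport equation. As in \cite{MR}, we compare primitives of the forms $\omega_s$. The argument that the total flux is constant is that of \cite[Lemma 4.1]{P}, and the first variation of the action is used in the same way in \cite[Section 4]{DP}. We need no regularity of the conjugacies with respect to $s$.

\begin{proof}[Proof of Lemma \ref{lem:transport}]
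Put $c_s\coloneqq\frac1{2\pi\chi(M)}\int_M\sigma_s$. By the Gauss--Bonnet theorem and Hodge theory for the fixed metric $g_0$, we can write $\sigma_s=c_sK_0\Omega_0+d\theta_s$ with $\theta_s$ smooth in $s$. Then
\[\tau_s\coloneqq-\alpha_s-c_s\psi_0+\pi^*\theta_s\quad\text{satisfies}\quad d\tau_s=\omega_s=\iota_{F_s}\Sigma_s.\]

Fix $r\in(-\epsilon,\epsilon)$. For $s$ near $r$, let $h_s$ be a conjugacy from the flow of $F_r$ to the flow of $F_s$ given by (A). By Lemma \ref{lem:conj} it is smooth and preserves normalized volume. It is homotopic to the identity and the areas agree, so $h_s^*\Sigma_s=\Sigma_r$. Hence $h_s^*\omega_s=\omega_r$, that is, the $1$-form $h_s^*\tau_s-\tau_r$ is closed.

It follows that $\int\tau_s\wedge\omega_s=\int h_s^*\tau_s\wedge d\tau_r=\int\tau_r\wedge\omega_r$. On the other hand, Stokes' theorem and the identity $\alpha_s\wedge\pi^*\sigma_s=0$ give
\[\int\tau_s\wedge\omega_s=\int\alpha_s\wedge d\alpha_s-c_s\int\psi_0\wedge\pi^*\sigma_s=-2\pi\Area(g_s)-4\pi^2\chi(M)c_s^2.\]
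So $c_s^2$ is constant near $r$, and by continuity so is $c_s$.

Now let $\gamma\subset SM$ be a closed orbit of $F_r$, and let $\gamma_s=h_s(\gamma)$ be its continuation. Then
\begin{equation}\label{eqn:quotient}
\frac1{s-r}\Big(\int_{\gamma_s}\tau_s-\int_\gamma\tau_r\Big)=\int_\gamma\frac{h_s^*\tau_s-\tau_r}{s-r}.
\end{equation}
Parametrize the loops $\gamma_s$ smoothly in $s$, with variation field $W$ at $s=r$. As $s\to r$, the left side tends to $\int_\gamma(\dot\tau_r+\iota_W\omega_r)$, which equals $\int_\gamma\dot\tau_r$ because $\iota_{F_r}\omega_r=0$. The right side of Equation \eqref{eqn:quotient} is the value at $[\gamma]$ of a linear functional on $H_1(SM,\R)$. These functionals therefore converge on the span of the classes of closed orbits. Extend the limit linearly to $H_1(SM,\R)$, and represent it by $\pi^*\xi$ for a closed $1$-form $\xi$ on $M$. Then $\dot\tau_r-\pi^*\xi$ has zero integral over every closed orbit, and (B) gives a smooth $u$ with
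\[F_ru=(\dot\tau_r-\pi^*\xi)(F_r).\]
At a $g_r$-unit vector $v$ we have $d\pi(F_r)=v$, so $\alpha_s(F_r)=g_s(v,v)^{1/2}$ and $\dot\alpha_r(F_r)=\frac12\dot g_r(v,v)$. Since $\dot c_r=0$, we obtain Equation \eqref{eqn:transport} at $s=r$ with $\lambda\coloneqq\dot\theta_r-\xi$, and $d\lambda=\dot\sigma_r$.
\end{proof}

Finally, we bound the degree of $u$. The weights are chosen to vanish on the modes that are allowed to survive.

\begin{proof}[Proof of Lemma \ref{lem:degree}]
Write $p_k\coloneqq\eta^+u_{k-1}$, $m_k\coloneqq\eta^-u_{k+1}$ and $b_k\coloneqq i\kappa u_k$. These are Fourier modes of smooth functions, so all series below converge absolutely. By Equation \eqref{eqn:modes}, the hypothesis reads
\begin{equation}\label{eqn:rec}
p_k=-m_k-kb_k\quad\text{for }k\ge3.
\end{equation}
Equation \eqref{eqn:GK} can be written as
\begin{equation}\label{eqn:first}
\|m_{k-1}\|^2-\|p_{k+1}\|^2+\frac k2\|b_k\|^2=\frac k2\int(K+\kappa^2)|u_k|^2\,\Sigma.
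\end{equation}
Integration by parts gives $\langle b_{k+1},p_{k+1}\rangle=\langle b_k,m_k\rangle-\langle i(\eta^-\kappa)u_{k+1},u_k\rangle$. Since $|\eta^-\kappa|=\frac12|d\kappa|$, this implies
\begin{equation}\label{eqn:second}
\langle b_k,m_k\rangle-\langle b_{k+1},p_{k+1}\rangle\le\frac14\int|d\kappa|\big(|u_k|^2+|u_{k+1}|^2\big)\,\Sigma.
\end{equation}

Put $A_k\coloneqq(k-1)k(k+1)$ and $B_k\coloneqq(k+2)A_k$. Both vanish for $k=0,1$, and $B_k+B_{k-1}=2kA_k$. Multiply \eqref{eqn:first} by $A_k$ and \eqref{eqn:second} by $B_k$, add, and sum over $k\ge2$. Collecting the terms with the same index, we obtain
\begin{equation}\label{eqn:sum}
\sum_{k\ge1}Q_k\le\sum_{k\ge2}\frac{kA_k}2\int\big(K+|d\kappa|+\kappa^2\big)|u_k|^2\,\Sigma,
\end{equation}
where
\[Q_k\coloneqq A_{k+1}\|m_k\|^2-A_{k-1}\|p_k\|^2+B_k\langle b_k,m_k\rangle-B_{k-1}\langle b_k,p_k\rangle+\frac{kA_k}2\|b_k\|^2.\]
The terms containing $p_k$ have coefficient zero when $k=1,2$. By Equation \eqref{eqn:rec}, we may thus replace $p_k$ by $-m_k-kb_k$ for every $k\ge1$. Using $B_{k-1}=(k+1)A_{k-1}$, we find
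\begin{align*}
Q_k&=(A_{k+1}-A_{k-1})\|m_k\|^2+2k(A_k-A_{k-1})\langle b_k,m_k\rangle+k\big(A_{k-1}+\tfrac12A_k\big)\|b_k\|^2\\
&=6k^2\|m_k\|^2+6k^2(k-1)\langle b_k,m_k\rangle+\tfrac32k^2(k-1)^2\|b_k\|^2\\
&=\tfrac32k^2\,\|2m_k+(k-1)b_k\|^2.
\end{align*}
So the left side of \eqref{eqn:sum} is nonnegative. By \eqref{eqn:curv}, this forces $u_k=0$ for all $k\ge2$. Since $u$ is real, $u_{-k}=\overline{u_k}$ vanishes as well.
\end{proof}

\end{document}
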